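\documentclass[a4paper,numberwithinsect]{lipics-v2021}

\title{An Unconditional Trichotomy for Dynamic Membership to Regular Languages}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation $\rightarrow$ Formal languages and automata theory}
\keywords{regular language, dynamic membership, cell probe model, range emptiness}
\hideLIPIcs
\nolinenumbers

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\SG}{\mathbf{SG}}
\newcommand{\ZG}{\mathbf{ZG}}
\newcommand{\LW}{\mathbf{LW}}
\newcommand{\QLW}{\mathbf{QLW}}
\newcommand{\QSG}{\mathbf{QSG}}
\newcommand{\QLZG}{\mathbf{QLZG}}
\newcommand{\Mem}{\mathcal{M}}
\newcommand{\Hist}{\mathcal{H}}
\newcommand{\Inf}{\mathrm{I}}

\begin{document}
\maketitle

\begin{abstract}
The \emph{dynamic membership problem} for a fixed regular language $L$ asks to
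keep track of whether a word of length $n$ is in $L$ while its letters are being
replaced. Amarilli, Jachiet, and Paperman divided the regular languages into
three complexity regimes, but the boundary of their constant-time regime rests
on a conjecture. We give a trichotomy that needs no conjecture. In the cell
probe model, the amortized complexity is $O(1)$ for a decidable class $\QLW$,
which is strictly larger than their constant-time class. It is
$(\log\log n)^{\Theta(1)}$ for the remaining languages of their class $\QSG$,
and $\Theta(\log n/\log\log n)$ for all other languages.

The main ingredient is an $\Omega(\sqrt{\log\log n/\log\log\log n})$ lower bound
for dynamic range emptiness in one dimension, a problem for which no
superconstant cell probe bound appears to have been known. It applies to every
language outside $\QLW$, also on the RAM. Conversely, we reduce every language
of $\QLW$ to priority queues. The exact exponent in the middle regime remains
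open.
\end{abstract}

\section{Introduction}

We study how fast a regular property of a word can be re-evaluated when one
letter changes. In the \emph{dynamic membership problem}, a regular language $L$
is fixed and a word of length $n$ is given for preprocessing. A data structure
must then process letter substitutions and tell, whenever asked, if the current
word is in~$L$. For example, let $\Sigma=\{a,b,c\}$ and consider
\[
L_1=\Sigma^*a\Sigma^*b\Sigma^*,\qquad L_2=\Sigma^*a\Sigma^*b\Sigma^*a\Sigma^*.
\]
For $L_1$ it is enough to compare the first $a$ to the last $b$, which two
priority queues can do. For $L_2$ we must know if some $b$ lies between the
first $a$ and the last~$a$. The existing classification puts both languages in
the same class and gives no unconditional lower bound for either. We show that
$L_2$ cannot be maintained in constant time, and that the difference between
these examples is what delimits constant time in the cell probe model.

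\subparagraph*{The conditional trichotomy~\cite{AJP}.}
Building on the work of Skovbjerg Frandsen, Miltersen, and Skyum on
monoids~\cite{FMS}, Amarilli, Jachiet, and Paperman~\cite{AJP} defined two
classes $\QLZG\subseteq\QSG$ of regular languages. On the RAM, they showed that
dynamic membership is in $O(1)$ for $\QLZG$, in $O(\log\log n)$ for $\QSG$, and
in $\Theta(\log n/\log\log n)$ outside $\QSG$.

Their general lower bound for $\QSG\setminus\QLZG$ is conditional. They reduce
from \emph{prefix-$U_1$}, a weak form of priority queue, and conjecture that it
has no constant-time solution. They also observe that proving this would need
arguments specific to the RAM, since sorting is linear in the cell probe model.
An unconditional bound, namely $\Omega(\log\log n)$, is given only for a language
that encodes colored predecessor search. Later work on tree
languages~\cite{ABJP} and on infix enumeration~\cite{ADS} relies on the same
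conjecture.

\subparagraph*{Range emptiness.}
The language $L_2$ leads to the \emph{range emptiness} problem: maintain a set of
integers and tell whether it meets a query interval. Static lower bounds do not
help here, because the static problem has constant query time in linear
space~\cite{ABR}. Mortensen, Pagh, and P\v{a}tra\c{s}cu~\cite{MPP} gave
dynamic structures for the reporting version of the problem. For integers of
$\log n$ bits, they conjectured that the slower operation takes time
$\Theta(\log\log n/\log\log\log n)$, and as evidence for their trade-offs they
proved bit probe bounds for a simpler problem. We know of no earlier
superconstant cell probe lower bound.

\subparagraph*{Our contributions.}
The boundary that we identify is given by the variety $\W$ of monoids satisfying
\begin{equation}\label{eq:w}
x^\omega\, y\, x\, z\, x^\omega = x^{\omega+1}\, y\, z\, x^\omega .
\end{equation}
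This variety is not new. Tesson and Th\'erien~\cite{TT} introduced it in
communication complexity. Amarilli, Labbe, and Paperman~\cite{ALP} described it
as $\mathbf{FL}\lor\mathbf{Com}$: its monoids can count letters and look at a
bounded number of first and last occurrences of each letter. We only use the
equation.

First, in Section~\ref{sec:lower}, we prove a lower bound for range emptiness,
and transfer it to the monoids outside~$\W$. Second, in Section~\ref{sec:upper},
we reduce to priority queues every semigroup whose local monoids are in~$\W$.
This is the harder of the two algebraic steps, as first and last occurrences no
longer suffice. In Section~\ref{sec:lang} we deduce our result for the
corresponding class $\QLW$ of languages, which satisfies
$\QLZG\subsetneq\QLW\subsetneq\QSG$:

\begin{theorem}\label{thm:main}
Let $L$ be a regular language, and consider its dynamic membership problem with
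memory cells of $\Theta(\log n)$ bits.
\begin{itemize}
\item If $L\in\QLW$, then the amortized complexity is $O(1)$ in the cell probe
model, and $O(\sqrt{\log\log n})$ in expectation on the RAM.
\item If $L\in\QSG\setminus\QLW$, then the complexity is
$\Omega(\sqrt{\log\log n/\log\log\log n})$ and $O(\log\log n)$.
\item If $L\notin\QSG$, then the complexity is $\Theta(\log n/\log\log n)$.
\end{itemize}
The lower bounds hold in the cell probe model, hence on the RAM, even with
amortization and Las Vegas randomization. The last two upper bounds hold on the
RAM in the worst case.
\end{theorem}

The first item and the lower bound of the second item are new; the other bounds
come from~\cite{AJP,FMS} and the literature on partial sums. The theorem
determines the languages of constant amortized cell probe complexity exactly. On
the RAM, it removes the conjecture from the classification of~\cite{AJP} for all
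languages outside $\QLW$. It does not close the quadratic gap in the second item,
and it does not settle the prefix-$U_1$ conjecture. We discuss both points in
Section~\ref{sec:open}.

\section{Preliminaries and Problem Statement}

\subparagraph*{Computation model.}
Cells and addresses have $\Theta(\log n)$ bits. The RAM charges every
instruction, and the \emph{cell probe model} charges only the accesses to
memory. A structure has \emph{amortized complexity} $t$ if every sequence of
$m\ge n$ operations, fixed in advance, has expected total cost at most~$tm$. Our
amortized upper bounds include the preprocessing in this total, while our lower
bounds allow it to be free.

A problem \emph{reduces} to another if each of its operations can be implemented
by $O(1)$ steps and $O(1)$ operations on constantly many instances of the other
problem, of size $O(n)$. The reduction is \emph{amortized} if we only require a
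total of $O(n+m)$ steps and operations for the preprocessing and $m$ operations.

\subparagraph*{Problem statement.}
Semigroups and monoids are finite, and $\omega$ is a positive integer such that
$x^\omega$ is idempotent for every element~$x$. The \emph{dynamic word problem}
for a semigroup $S$ is to maintain the product of a word of $S^n$ under
substitutions. The varieties $\ZG$ and $\SG$ are defined by
$x^{\omega+1}y=yx^{\omega+1}$ and by
$x^{\omega+1}yx^\omega=x^\omega yx^{\omega+1}$ respectively. For monoids, the
equations give $\ZG\subseteq\W\subseteq\SG$.

For a variety $\V$ of monoids, $\mathbf{LV}$ contains the semigroups $S$ whose
\emph{local monoids} $eSe$, for $e$ idempotent, are all in~$\V$. If $\eta$ is the
syntactic morphism of a language $L\subseteq\Sigma^*$, the \emph{stable semigroup}
of $L$ is $\eta(\Sigma^s)$, for any $s\geq1$ with
$\eta(\Sigma^s)=\eta(\Sigma^{2s})$. The class $\mathbf{QLV}$ contains the
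languages whose stable semigroup is in $\mathbf{LV}$, and $\QSG$ those whose
stable semigroup satisfies the equation of $\SG$. Membership to these classes is
decidable for the three varieties above. We use the following known facts.

\begin{theorem}[\cite{AJP,FMS}]\label{thm:known}
Let $L$ be a regular language.
\begin{enumerate}[(a)]
\item Dynamic membership for $L$ reduces to the dynamic word problem for its
stable semigroup.
\item If $L\notin\mathbf{QLV}$ for a variety $\V$, then the dynamic word problem
for some monoid outside $\V$ reduces to dynamic membership for~$L$.
\item We have $\mathbf{QLSG}=\QSG$. In the worst case on the RAM, dynamic
membership for $L$ is in $O(\log n/\log\log n)$, and in $O(\log\log n)$ if
$L\in\QSG$.
\item For each monoid outside $\SG$ there is $d\ge2$ such that maintaining prefix
sums modulo $d$ reduces to its dynamic word problem.
\end{enumerate}
\end{theorem}

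Prefix sums modulo $d$ have amortized cell probe complexity
$\Omega(\log n/\log\log n)$, even with Las Vegas randomization~\cite{FS,PD}.

\subparagraph*{Two problems on sets.}
Both problems maintain a set $X\subseteq\{1,\dots,n\}$ under insertions and
deletions, and redundant updates have no effect. In \emph{range emptiness}, a
query asks if $X$ meets a given interval. In a \emph{priority queue}, a query
asks for the minimum of $X$, or symmetrically for its maximum.

Thorup~\cite{Thorup} showed that any routine sorting $m$ keys in $m\,s(m)$ steps
yields, as a black box, a priority queue with $O(s(n))$ steps per operation. With
the algorithm of Han and Thorup~\cite{HT}, this gives expected time
$O(\sqrt{\log\log n})$ on the RAM. In the cell probe model, we can use a routine
that idles for $m$ steps and then reads and rewrites all keys at once. Charging
these $2m$ probes to the idle steps gives amortized complexity $O(1)$.

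\section{Dynamic Word Problem for Monoids outside $\W$}\label{sec:lower}

Monoids outside $\SG$ are covered by Theorem~\ref{thm:known}(d). For the others,
we show:

\begin{theorem}\label{thm:red}
For any monoid $M$ in $\SG\setminus\W$, range emptiness reduces to the dynamic
word problem for~$M$.
\end{theorem}

\begin{proof}
If $M$ satisfied $x^\omega yx^\omega zx^\omega=x^\omega yzx^\omega$, then with the
equation of $\SG$ we would get
\[
x^\omega yxzx^\omega=x^\omega yx^{\omega+1}zx^\omega
=x^{\omega+1}yx^\omega zx^\omega=x^{\omega+1}yzx^\omega,
\]
so $M$ would be in $\W$. Hence there are $y,z$ and an idempotent $e$ with
$eyeze\ne eyze$. Represent $X$ by a word with positions $0,\dots,2n+2$, holding
$e$ at both ends and at $2i$ for each $i\in X$, and $1$ elsewhere. To query
$[i,j]$, temporarily write $y$ at position $2i-1$ and $z$ at position $2j+1$. The
product is $eyeze$ if $X$ meets the interval, and $eyze$ otherwise.
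\end{proof}

\begin{theorem}\label{thm:re}
The amortized cell probe complexity of range emptiness is
$\Omega(\sqrt{\log\log n/\log\log\log n})$, even if each query may err with
probability $1/10$.
\end{theorem}

The rest of the section proves Theorem~\ref{thm:re}. After a key is inserted,
queries for its prefixes of many different lengths must notice the change. We
show that each of them must do so through a cell that is specific to this key,
and that queries of very different lengths cannot agree on such a cell. Thus many
cells are written per key.

The use of many lengths is suggested by the structures of~\cite{MPP}. We combine
it with epochs~\cite{FS}, with round elimination~\cite{MNSW,SV}, and with a
classification of cells by popularity in the spirit of the lower bounds on
buffering of~\cite{VZ,IP}. We write $\Inf$ for mutual information, and
\emph{distance} means statistical distance. By Pinsker's inequality, a pair $(A,B)$
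is at distance at most $\sqrt{\Inf(A;B)}$ from the product of its marginals.

\subparagraph*{Distribution of the keys.}
Assume that $n$ is large, and set
\[
\ell=\lceil\log\log n\rceil,\quad \Delta=2^{2\ell},\quad \alpha=\ell^5,\quad
B=\ell^{13},\quad h=\lfloor \ell/(14\log\ell)\rfloor .
\]
A \emph{string of height $0$} is any string of $\alpha$ bits. A string of height
$g\ge1$ is a \emph{digit} of $2\ell$ bits followed by $B$ strings of height $g-1$,
its \emph{children}. A \emph{key} is a string of height~$h$. Keys have at most
$2\alpha B^h\le\log n$ bits, so we can see them as elements of the universe.
Asking if $X$ contains a key with a given prefix is then a range emptiness query.

We define a random \emph{secret} $D$ of height $g$, and a distribution $\mu_D$ on
the strings of height~$g$. For $g=0$, the secret is empty and $\mu_D$ is uniform.
For $g\ge1$, the secret has one independent part $E_d$ for each of the $\Delta$
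digits~$d$. This part consists of a uniform index $r_d\in\{1,\dots,B\}$, of
$r_d-1$ uniform strings of height $g-1$, and of a secret $D_d$ of height $g-1$. To
draw $x$ from $\mu_D$, pick its digit $d$ uniformly. Take the strings of $E_d$ as
its first $r_d-1$ children, draw child $r_d$ from $\mu_{D_d}$, and draw the other
children uniformly. By induction, when $D$ is random, $x$ is uniform and
independent of~$r_d$.

Repeatedly descending to the distinguished child gives nested \emph{blocks}
$z_0=x,z_1,\dots,z_g$. Let $d_s$ be the digit of $z_s$ for $s<g$, and let $x[s]$ be
the prefix of $x$ that ends with~$z_s$. Given $D$, the digits $d_s$ are uniform
and independent, and $d_0,\dots,d_{s-1}$ determine everything that precedes $z_s$
in~$x$.

The next lemma says that a short conversation reveals almost nothing about a deep
block. It is a distributional form of the round elimination argument for
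predecessor search~\cite{MNSW,SV}.

\begin{lemma}\label{lem:rounds}
Let $D$ be a random secret of height $g$, and draw $x$ from $\mu_D$. Alice holds a
variable $X_A$ that determines $x$, and Bob holds a variable $X_B$ that
determines $D$, where $X_A - x - D - X_B$ is a Markov chain. In each of $m\le g$
rounds, Bob sends $\beta$ bits and then Alice sends $\alpha$ bits. Let $\Pi$ be the
transcript, and let $\tilde z_m$ be a fresh sample of $z_m$ given $D$ and
$d_{<m}$. Then $(X_B,\Pi,d_{<m},z_m)$ and $(X_B,\Pi,d_{<m},\tilde z_m)$ are at
distance at most $2m\varepsilon$, where
$\varepsilon=2\sqrt{\beta/\Delta}+\sqrt{\alpha/B}$.
\end{lemma}

\begin{proof}
For $m=0$ the two distributions are equal. For $m\geq1$, let $\pi_B,\pi_A$ be the
first two messages, let $d$ and $x_1,\dots,x_B$ be the digit and the children of
$x$, and let $r=r_d$. Put $\Xi=(\pi_B,d,r,x_{<r},\pi_A)$ and $\Theta=(x_r,D_d)$.
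The pair $\Theta$ is distributed like $(x,D)$ for height $g-1$.

We first show that $(\Xi,\Theta)$ is at distance at most $\varepsilon$ from the
product of its marginals. The parts of $D$ are independent, and $d$ is uniform
and independent of $X_B$, so $\Inf(\pi_B;d,E_d)\le\beta/\Delta$. Moreover $X_A$ is
generated from $(d,E_d)$ with fresh randomness. Hence, at the price of a distance
$\sqrt{\beta/\Delta}$, we can make $\pi_B$ independent of $(d,E_d,X_A)$. After this
change, $r$ is independent of $(\pi_B,x,\pi_A)$, and the chain rule gives
\[
\Inf(\pi_A;x_r\mid \pi_B,d,r,x_{<r})
=\frac1B\sum_{i=1}^B \Inf(\pi_A;x_i\mid\pi_B,d,x_{<i})\le\frac\alpha B .
\]
Also $(\pi_B,d,r,x_{<r})$ is independent of $\Theta$, and given this tuple and $x_r$,
the message $\pi_A$ is independent of $D_d$. So $\Inf(\Xi;\Theta)\le\alpha/B$.
Undoing the change moves the joint law and the law of $\Xi$ by at most
$\sqrt{\beta/\Delta}$ each, which proves the assertion.

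Next, given $\Xi$, the probability of a value of $(X_A,X_B)$ is the product of a
function of $X_A$, a function of $X_B$, and $\mu_{D_d}(x_r)$. So $X_A$ can be
generated from $(\Xi,x_r)$ and, independently, $X_B$ from $(\Xi,D_d)$. Keep these
generating rules, extended arbitrarily where undefined, but make $\Xi$ and
$\Theta$ independent. For each value of $\Xi$, the last $m-1$ rounds are now a
protocol for $\Theta$, and induction gives the bound $2(m-1)\varepsilon$.
Restoring the true law of $(\Xi,\Theta)$ moves each of the two tuples by at
most~$\varepsilon$.
\end{proof}

\subparagraph*{Sequence of operations.}
Consider a structure of amortized complexity~$t$. We may assume $1\le t\le\ell$,
and that its random bits are drawn in advance and can be read for free. Let
$T=\lceil600t\rceil$. The \emph{scales} are the multiples of $T$ in $[0,h]$, and their
number $J$ satisfies $h/T<J\le\ell$. Let $k_e=\Delta^{h+2e}$ for
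$1\le e\le\ell^3$, and $N=2k_{\ell^3}$. Note that $\log N=O(\ell^4)$.

A \emph{run} draws a secret $D$ of height $h$ and performs $2N$ \emph{steps}. Each
step inserts a key drawn from $\mu_D$, and then queries the prefix $x[s]$, for an
independent key $x$ drawn from $\mu_D$ and a uniform scale~$s$. The run ends by
deleting its $2N$ keys. Starting from the empty set, perform independent runs
until there are at least $n$ operations. Some run has expected cost at most
$6tN$. We fix its index, and let $\Mem_0$ be the memory when it starts.

Pick $\tau$ uniformly in $\{N+1,\dots,2N\}$, and call the query of step $\tau$ the
\emph{test query}. Going back in time from it, group the earlier operations into
\emph{epochs} $1,\dots,\ell^3$, where epoch $e$ spans $k_e$ steps and epoch $1$ ends
with the insertion of step~$\tau$. As $\tau$ is uniform, the expected cost is at
most $6t$ for the test query, and at most $6tk_e$ for epoch~$e$.

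Now pick $e$ uniformly in $\{1,\dots,\ell^3\}$. Let $\Mem$ be the memory just before
the test query, and let $C$ be the set of cells last written during epoch~$e$.
Let $\Mem'$ be $\Mem$ with the cells of $C$ reset to their contents before that
epoch. Our goal is to show that $C$ is large.

Let $P(x,s)$ and $P'(x,s)$ be the sets of the first $T$ cells (or fewer, if it
stops) probed by the test query when its argument is $x[s]$ and it runs on $\Mem$
and on $\Mem'$ respectively. A key is \emph{fresh} if it is drawn from $\mu_D$
independently of everything else. For a cell $c$, let $p(c)$ and $p'(c)$ be the
probabilities that $c\in P(x,s)$ and that $c\in P'(x,s)$, over a fresh $x$ and a
uniform~$s$ only. Each of $p$ and $p'$ sums to at most~$T$. Call $c$ \emph{light}
if $p'(c)\le2/(k_e\Delta)$, \emph{heavy} if $p'(c)>\Delta/(2k_e)$, and \emph{medium}
otherwise.

\begin{claim}\label{clm:fresh}
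For a fresh key $x$ and a uniform scale $s$, the following hold together with
probability at least $0.89-o(1)$:
\begin{enumerate}[(a)]
\item on $\Mem'$, the query $x[s]$ answers ``no'' within $T$ probes;
\item $P'(x,s)$ contains no medium cell and no heavy cell of $C$;
\item no light cell belongs to both $P'(x,s_1)$ and $P'(x,s_2)$ for two scales
$s_1<s_2$.
\end{enumerate}
\end{claim}

\begin{proof}
The sets $C$ for the various $e$ are disjoint, and $P(x,s)$ does not depend on~$e$.
So $P(x,s)$ meets $C$ with probability $\eta\le T/\ell^3=o(1)$. When it does not,
the executions on $\Mem$ and $\Mem'$ agree for $T$ probes.

\emph{(a).} The prefix $x[s]$ contains the uniform block $z_h$, so the correct
answer is ``no'' except with probability $2N2^{-\alpha}=o(1)$. On $\Mem$, the query
errs with probability at most $1/10$, and exceeds $T$ probes with probability at
most $1/100$. Hence (a) fails with probability at most $0.11+o(1)$.

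\emph{(b).} The set $P'(x,s)$ meets $C$ only if $P(x,s)$ does, so it remains to
bound the total $p'$-weight of the medium cells. The intervals
$(1/(k_e\Delta),\Delta/k_e]$ are disjoint for distinct $e$. So the cells $c$ with
$p(c)$ in the interval of our $e$ have expected total $p$-weight at most
$T/\ell^3$. Every other medium cell satisfies $p'(c)\le2|p(c)-p'(c)|$. Finally, the
expectation of $\sum_c|p(c)-p'(c)|$ is at most $2T\eta$. The medium cells therefore
have expected $p'$-weight at most $T/\ell^3+4T\eta=o(1)$.

\emph{(c).} Fix $s_1<s_2$. We show that the probability for this pair is
$O(\ell^{-3})$, which suffices as there are at most $\ell^2$ pairs. Let $\varphi$ be
a uniformly random function from addresses to nonzero strings of $\alpha$ bits.
Make public $\varphi$, the random bits of the structure, $\Mem_0$, $\tau$, $e$, the
digits $d_{<s_1}$, and the part of $x$ before $z_{s_1}$ together with the indices
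of the distinguished children leading to it. Given this information, $z_{s_1}$ and
its secret form an instance of Lemma~\ref{lem:rounds} of height $h-s_1$. Alice
holds $z_{s_1}$, so she knows $x[s_1]$. Bob holds $D$ and the operations before
the test query, so he knows $\Mem'$ and the light cells.

They simulate the first $T$ probes of the query $x[s_1]$ on $\Mem'$, in
$m=s_2-s_1\ge T$ rounds whose unused messages are zero. To probe $c$, Alice sends
$\varphi(c)$. Bob answers with the address and contents of a cell that has this
$\varphi$-value and on which $\Mem'$ and $\Mem_0$ differ, if there is one. Alice uses
these contents if the address is $c$, and uses $\Mem_0$ otherwise. The two memories
differ on at most $6tN$ cells in expectation, so the simulation is faithful
except with probability $O(TtN2^{-\alpha})$. We have $\beta=O(\log n)$, so the
distance in Lemma~\ref{lem:rounds} is $O(\ell^{-3})$.

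Consider the following test on Bob's data, the transcript, the digits
$d_{<s_2}$, and a block. Rebuild the prefix $x'[s_2]$ that ends with this block,
and accept if $\varphi(c)$ is a message of Alice for some light $c\in P'(x',s_2)$.
With the true block $z_{s_2}$, the test accepts whenever the simulation is
faithful and (c) fails for $s_1,s_2$. Now use a resampled block. Conditioning on
the scale and on the digits multiplies probabilities by at most $J\Delta^h$, so a
given light cell is in $P'(x',s_2)$ with probability at most
$J\Delta^h\cdot2/(k_e\Delta)\le2J/\Delta$. Allowing for collisions of $\varphi$ and
for an unfaithful simulation, the test then accepts with probability
$2TJ/\Delta+O((T^2+TtN)2^{-\alpha})=O(\ell^{-3})$. Lemma~\ref{lem:rounds} gives the
same bound for the true block.
\end{proof}

\subparagraph*{Counting the cells of an epoch.}
Let $x_1,\dots,x_{k_e}$ be the keys inserted in epoch~$e$. We show that a typical
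one behaves on $\Mem'$ like a fresh key. Let $\Hist$ consist of $\tau$, $e$, $D$, the
random bits, and all operations before epoch~$e$. Given $\Hist$, the $x_i$ are
independent with law $\mu_D$. Let $U$ list the cells written in epochs
$1,\dots,e-1$ with their contents in $\Mem$, and let $V$ be the set of heavy cells
of~$C$. Then $\Hist$ and $U$ determine $\Mem'$ and the classification of cells.

For each $e$, the list $U$ has expected length at most $12tk_e/\Delta^2$, and there
are at most $2Tk_e/\Delta$ heavy cells. So the entropy of $(U,V)$ given $\Hist$ is
at most
\[
O(\log n)\cdot(1+12tk_e/\Delta^2)+2Tk_e/\Delta=o(k_e).
\]
By the chain rule, this also bounds $\sum_i\Inf(x_i;U,V\mid\Hist,x_{<i})$. Hence, for
a uniform index $i$, replacing $x_i$ by a fresh key changes the law of
$(\Hist,U,V,i,x_{<i},x_i)$ by a distance $o(1)$.

Properties (a)--(c) depend only on this tuple and on $s$, as does the following
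one:
\begin{enumerate}[(a)]\setcounter{enumi}{3}
\item no light cell of $P'(x,s)$ belongs to any $P'(x_{i'},s')$ with $i'<i$.
\end{enumerate}
These sets have at most $k_eJT$ cells in total, so a fresh key violates (d) with
probability at most $2JT/\Delta=o(1)$. Call a pair $(i,s)$ \emph{good} if $x=x_i$
satisfies (a)--(d) and the query $x_i[s]$ answers ``yes'' on~$\Mem$. As ``yes'' is
the correct answer, a uniform pair is good with probability at least
$0.79-o(1)\ge1/2$.

For a good pair the answers on $\Mem$ and $\Mem'$ differ, so $P'(x_i,s)$ contains a
cell of~$C$. This cell is light by (b). By (c) and (d), distinct good pairs give
distinct cells. So the expectation of $|C|/k_e$ is at least $J/2$. It is also at
most $6t$, by the cost of epoch~$e$. Thus $12tT>h$, so $t=\Omega(\sqrt h)$, and
Theorem~\ref{thm:re} is proved.

\section{Dynamic Word Problem for Semigroups in $\LW$}\label{sec:upper}

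We now show that nothing harder than a priority queue is needed on the other side
of the boundary.

\begin{theorem}\label{thm:upper}
For any semigroup $S$ in $\LW$, the dynamic word problem for $S$ has an amortized
reduction to priority queues.
\end{theorem}

For a monoid one can keep the first and last few occurrences of each letter in
priority queues. For a semigroup we must evaluate a path in a graph, and the
relevant positions are harder to find. Take edges $a,d$ from one vertex to another
and edges $b,c$ going back, and a path of the shape $(ac)^*(db)^*(ab)^*(dc)^*$ with
long runs of self-loops inserted everywhere. The point where $db$ gives way to
$ab$ is not near the first or last occurrence of any edge. We will show that such
points move slowly enough to be tracked, and that their neighborhoods determine
the product.

\subparagraph*{From words to paths.}
We use the classical graph of idempotents~\cite{Tilson}. The vertices of $\Gamma$ are
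the idempotents of $S$, and there is an edge from $e$ to $f$ labeled $s$ for each
$s\in eSf$. The \emph{value} of a path is the product of its labels, and the empty
path at $e$ has value~$e$. We write $\equiv$ for having the same endpoints and the
same value. A \emph{loop} is a closed path. The values of the loops at $e$ lie in
$eSe$, so they satisfy~\eqref{eq:w}.

Cut the input word into blocks of $|S|+1$ letters, plus a shorter remainder. Two
nonempty prefixes of the $i$-th block have the same product, so the product of the
block can be written $s_ie_is_i'$ with $e_i$ idempotent, by a rule depending only
on the block. Up to boundedly many letters at both ends, the product of the word
is then the value of the path with edges $e_is_i's_{i+1}e_{i+1}$. So it suffices to
maintain the value of a path $\pi$ under updates that change at most two edges and
always leave a path.

Let $n$ now denote the length of~$\pi$. Its edges have \emph{positions} $1,\dots,n$,
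and the \emph{cuts} $0,\dots,n$ are the places before, between, and after them. Each
cut is at a vertex. A \emph{cycle} is the edge set of a nonempty simple loop, and
$c$ is the number of cycles of~$\Gamma$. A set of edges is \emph{cyclic} if it is a
union of cycles. It is then a vertex-disjoint union of strongly connected
\emph{components}. A cycle is \emph{$k$-repeated} in a path if the path has $k$
disjoint factors that each contain all its edges. Last, a path $\sigma$
\emph{divides} a path $\rho$ if $\rho\equiv\rho_1\sigma\rho_2$ for some paths
$\rho_1,\rho_2$.

\subparagraph*{Consequences of the equation.}
In the following lemmas, all products are assumed to be paths.

\begin{lemma}\label{lem:move}
Let $x$ be a loop such that $x^\omega$ divides both $\rho$ and $\sigma$. Then
$\rho yx^\omega z\sigma\equiv\rho yz\sigma$, and
$\rho yxz\sigma\equiv\rho y'xz'\sigma$ whenever $yz=y'z'$.
\end{lemma}

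\begin{proof}
Write $\rho\equiv\rho_1x^\omega\rho_2$ and $\sigma\equiv\sigma_1x^\omega\sigma_2$.
Then $\rho_2y$ and $z\sigma_1$ are loops at the same vertex as~$x$.
By~\eqref{eq:w}, we have
$\rho yxz\sigma\equiv\rho_1x^{\omega+1}\rho_2\,yz\,\sigma_1x^\omega\sigma_2$, which
depends on $y,z$ only through~$yz$. Replacing $x$ by $x^\omega$ gives the other
assertion.
\end{proof}

\begin{lemma}\label{lem:divide}
Let $y$ be a nonempty loop. If all its edges occur in a loop $x$, then $y^\omega$
divides $x^\omega$. If they all belong to a cycle that is $k_0$-repeated in
$\sigma$, where $k_0=2|S|+1$, then $y^\omega$ divides~$\sigma$.
\end{lemma}

\begin{proof}
Let $g=x^\omega$. We show by induction that, for every path $gu$ with $u$ made of
edges of $x$, there is $v$ with $guv\equiv g$. This is clear if $u$ is empty.
Suppose $guv\equiv g$, and let $a$ be an edge of $x$ that extends~$u$. Write
$x=x_1ax_2$. The loop $(ax_2x_1)^\omega$ is a factor of $gg$, so it divides~$g$.
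Lemma~\ref{lem:move} gives $g\equiv guvg\equiv gu(ax_2x_1)^\omega vg$, which proves
the assertion for~$ua$. Taking a path $u$ that ends with $y^\omega$ proves the first
part.

For the second part, fix a vertex of the cycle, and choose a cut at this vertex
in every other repetition. Two of the $|S|+1$ resulting prefixes of $\sigma$ have
the same value. They differ by a loop $x$ that contains the whole cycle, and $x$
can be replaced by $x^\omega$ without changing the value. Now apply the first
part.
\end{proof}

For a strongly connected set $C$ of edges and a vertex $p$ of $C$, fix a loop at
$p$ with edge set $C$, and let $e(C,p)$ be its $\omega$-th power. For
$C=\emptyset$, let $e(C,p)$ be the empty path. The \emph{count vector} of a path
gives the number of occurrences of each edge modulo~$\omega$.

\begin{lemma}\label{lem:count}
For paths $v$ from $p$ to $q$ within $C$, the value of $e(C,p)\,v\,e(C,q)$ depends
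only on the count vector of~$v$.
\end{lemma}

\begin{proof}
By the two previous lemmas, within $v$ we can move loops of $C$, and insert or
delete their $\omega$-th powers. For each vertex $r$ of $C$, pick paths $s_r$ from
$p$ to $r$ and $t_r$ from $r$ to $p$ in $C$, both empty if $r=p$. Replacing $t_r$ by
$(t_rs_r)^{\omega-1}t_r$ makes $t_rs_r$ an $\omega$-th power. Insert $t_rs_r$ after
each edge of $v$ that ends at~$r$. This turns $v$ into a product of loops
$s_rat_{r'}$ at $p$, one for each occurrence of an edge $a$ from $r$ to $r'$,
followed by~$s_q$. Sort these loops and reduce their multiplicities
modulo~$\omega$.
\end{proof}

\subparagraph*{Cycles supported on both sides.}
Fix a path $\pi$ and $k\ge k_0$. We build a set of edges $C(i)$ for each cut $i$,
starting from empty sets. A cycle is \emph{left-supported} at $i$ if it is
$k$-repeated before the cut $i$, or is contained in $C(i')$ for some $i'\le i$.
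Being \emph{right-supported} is symmetric. As long as this adds new edges, add to
some $C(i)$ a cycle that is supported on both sides at $i$ and passes through the
vertex of the cut $i$ or through a vertex of $C(i)$.

At the end, let $G(i)$ be the union of the cycles supported on both sides at~$i$.
Then $C(i)$ is the component of $G(i)$ at the vertex of the cut, or is empty if
there is none. We write $G^k_\pi(i)$ when we need to specify $\pi$ and~$k$.

\begin{lemma}\label{lem:support}
\begin{enumerate}[(a)]
\item Each component of $G(j)$ is contained in $C(i)$ for some $i\le j$, and also
for some $i\ge j$.
\item If $i\le j\le l$, every cycle contained in $G(i)\cap G(l)$ is contained in
$G(j)$.
\item The value of $\pi$ is unchanged if, at each cut $i$, we insert a product
$y_i$ of $\omega$-th powers of loops of $C(i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(a).} The component is a union of cycles supported on both sides at~$j$. Let
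$i\le j$ be the first cut at which all of them are left-supported. They are also
right-supported at~$i$. One of them becomes left-supported exactly at $i$, so it
is contained in $C(i)$ or contains the $i$-th edge of~$\pi$. In both cases it ends
up in $C(i)$, and by connectivity so does the whole component. The other side is
symmetric.

\emph{(b).} By (a), the cycle is left-supported at $i$ and right-supported at~$l$.

\emph{(c).} Replay the construction, keeping at each cut $i$ a loop $x_i$ whose edge
set is the current $C(i)$. Consider $\pi$ with $x_i^\omega y_ix_i^\omega$ inserted at
each cut. When a new cycle is added to $C(i)$, it is supported by repetitions or
by sets $C(i')$ with $i'\ne i$. By Lemma~\ref{lem:divide}, the $\omega$-th power of a
loop around it divides both what precedes and what follows the material inserted
at~$i$. By Lemma~\ref{lem:move}, we can thus insert this power in every copy of
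$x_i$ without changing the value. At the end, the same two lemmas let us erase
the~$y_i$. The resulting path does not depend on the $y_i$, so neither does the
initial value.
\end{proof}

\subparagraph*{Patterns.}
Let $r_0=2c+1$. A \emph{pattern} is a sequence $(H_1,\dots,H_r)$ of at most $r_0$
cyclic sets such that, for $i\le j\le l$, every cycle contained in $H_i\cap H_l$ is
contained in~$H_j$. There are finitely many patterns. A \emph{match} of the pattern
in $\pi$ is a sequence of cuts $0=b_0\le\dots\le b_r=n$, its \emph{boundaries}. Its
\emph{stretch}~$j$ consists of the cuts from $b_{j-1}$ to $b_j$ and the positions
between them. A \emph{defect} is a position of some stretch $j$ whose edge is not
in $H_j$, and the \emph{cost} of the match is its number of defects.

\begin{lemma}\label{lem:canon}
Let $\pi$ be a path and $k\ge k_0$.
\begin{enumerate}[(a)]
\item Some pattern has a match in $\pi$ of cost at most $(2kc+1)|\Gamma|$, where
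$|\Gamma|$ is the number of edges, with the following properties. Consecutive sets
$H_j$ are comparable for inclusion, and for each cut $i$, the largest $H_j$ among
the stretches containing $i$ is $G^k_\pi(i)$. We call this match
\emph{$k$-canonical}.
\item For any match of any pattern in $\pi$ with cost less than $k-r_0$, we have
$G^k_\pi(i)\subseteq H_j$ whenever stretch $j$ contains the cut~$i$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(a).} Let $G\wedge G'$ be the union of the cycles contained in $G\cap G'$.
Consider the sequence $G(0),\,G(0)\wedge G(1),\,G(1),\dots,G(n)$, assign position
$i$ to the term $G(i-1)\wedge G(i)$, and merge equal neighbors. By
Lemma~\ref{lem:support}(b), the terms containing a given cycle are consecutive. So
at most $2c+1$ terms remain, and they form a pattern.

To bound the cost, fix an edge~$a$. Label each of its occurrences, except the last,
by a cycle through $a$ contained in the loop that leads to the next occurrence. An
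occurrence is not a defect if its label also appears $k$ times before it and $k$
times after it. So $a$ accounts for at most $2kc+1$ defects.

\emph{(b).} Among $k$ repetitions of a cycle, one lies within a single stretch and
has no defect. So a cycle that is $k$-repeated before the cut $i$ is contained in
$H_{j'}$ for some $j'\le j$, and symmetrically after the cut. By induction on the
construction of the sets $C(i)$, the same holds for all left-supported and
right-supported cycles. The definition of a pattern then puts the cycles
supported on both sides in~$H_j$.
\end{proof}

The next lemma is the reason why cheap matches can be tracked.

\begin{lemma}\label{lem:stable}
Take two matches of the same pattern in the same path, of cost at most~$d$. For
each end of each stretch $j$, there are $O(d+1)$ edges outside $H_j$ between its
locations in the two matches.
\end{lemma}

\begin{proof}
Each position in between lies in a stretch $i\le j$ of one match and in a stretch
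$l\ge j$ of the other. Removing the defects and cutting at the boundaries of both
matches leaves $O(d+1)$ pieces, each a path within some such $H_i\cap H_l$. An edge
that occurs twice in a piece lies on a cycle of $H_i\cap H_l$, so it is in~$H_j$.
Hence each piece has at most $|\Gamma|$ edges outside~$H_j$.
\end{proof}

\subparagraph*{The data structure.}
Let $d_0$ be the cost bound of Lemma~\ref{lem:canon}(a) for $k_0$, let
$k_1=k_0+d_0+r_0$, and let $d_1\geq d_0$ be the cost bound for~$k_1$. A pattern is
\emph{close} if it has a match of cost at most $d_1$ in the current path.

We maintain the count vector of~$\pi$. For each pattern we also store a match, and
for each stretch $j$ we put a \emph{finger} at the cut $b_{j-1}$. The positions whose
edge is outside $H_j$ are kept in two priority queues, one on each side of the
finger, so that the nearest ones can be extracted. We also count the occurrences
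of each edge in the left queue. An update costs $O(1)$ queue operations.

The \emph{window} of radius $\rho$ of this finger extends on each side up to the
$\rho$-th position outside $H_j$, or up to the end of the path. Its cuts are those
between these two limits. \emph{Reading} the window means listing its positions
outside $H_j$, including the limits, which takes $O(\rho)$ queue operations. By
Lemma~\ref{lem:stable}, if the stored match has cost at most $d$, then every match of
cost at most $d$ has each of its stretches inside the corresponding window of some
radius $O(d+1)$.

From time to time we \emph{refresh} the stored match of a pattern, making it
optimal. If the optimal cost was $d$, the next refresh happens after
$m=\max(1,\lfloor(d-d_1)/3\rfloor)$ updates. Each update changes costs by at most~$2$.
So at all times, either the stored match has just been refreshed, or we know that
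the pattern is not close.

At the next refresh, the stored match has cost at most $d+2m=O(m)$. We read windows
of radius $O(m)$ that contain the stretches of all optimal matches. The cost of a
match inside the windows depends only on how its boundaries interleave with the
positions read. After merging these sorted lists, a left-to-right dynamic program
with $r$ states finds the best such match in time $O(m)$. Moving the fingers takes
$O(m)$ queue operations. We charge all this to the $m$ updates. The preprocessing
runs the same dynamic program on the whole path.

\subparagraph*{Answering queries.}
For each close pattern, read windows of constant radius that contain the stretches
of all its matches of cost at most~$d_1$. The positions read split the path as
$\pi=u_0a_1u_1\cdots a_mu_m$, with $m=O(1)$. We call $u_g$, together with its cuts,
the \emph{gap}~$g$. The cuts of each window form a union of gaps. The \emph{sketch}
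consists of:
\begin{itemize}
\item the endpoints and the count vector of $\pi$, and the edges $a_1,\dots,a_m$;
\item the list of close patterns, and the gaps contained in each of their windows;
\item for each gap in the window of a stretch $j$, the count vector of the prefix
before this gap, restricted to the edges outside~$H_j$.
\end{itemize}
The sketch is computed in constant time from the windows and the counters, and it
has finitely many possible values. So the next lemma lets us answer the query with
a fixed table, which completes the proof of Theorem~\ref{thm:upper}.

\begin{lemma}\label{lem:sketch}
Two paths $\pi=u_0a_1\cdots a_mu_m$ and $\pi'=u_0'a_1\cdots a_mu_m'$ with the same
sketch have the same value.
\end{lemma}

\begin{proof}
The paths $u_g$ and $u'_g$ have the same endpoints. We proceed in three steps.

\emph{Transferring matches.} Take a match of cost at most $d_1$ in either path. If
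its stretch $j$ \emph{meets} gap $g$, i.e., shares a cut with it, then the gap is in
the window of that stretch. So both $u_g$ and $u_g'$ use only edges of~$H_j$. Hence
we get a match of the same cost, in either path, by placing each boundary at any
cut of the same gap, respecting their order.

Let $K_g$ be the union of the sets $G^{k_1}_\pi(i)$ over the cuts $i$ of gap $g$
of~$\pi$. We claim that $K_g\subseteq G^{k_0}_{\pi'}(i')$ for every cut $i'$ of gap $g$
of~$\pi'$. Indeed, the $k_0$-canonical match of $\pi'$ has a stretch that contains
$i'$ and whose set is $G^{k_0}_{\pi'}(i')$. For any cut $i$ of gap $g$ of $\pi$, we can
transfer this match to $\pi$ so that this stretch contains~$i$. Its cost is at most
$d_0<k_1-r_0$, so Lemma~\ref{lem:canon}(b) proves the claim. The same argument
applies with $\pi$ in the role of~$\pi'$.

From now on, fix the $k_1$-canonical match of $\pi$, with pattern $(H_1,\dots,H_r)$.
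If stretch $j$ meets gap $g$, then $H_j\subseteq K_g$. So $u_g$ and $u_g'$ lie in the
component $C_g$ of $K_g$ at their first vertex; if there is no such component, they
are empty and we set $C_g=\emptyset$. By Lemma~\ref{lem:support}(a), every component
of every $H_j$ is contained in some~$C_g$. Let $e_g$ and $f_g$ be the loops
$e(C_g,\cdot)$ at the two ends of gap~$g$. By the claim and
Lemma~\ref{lem:support}(c), we can replace all $u_g$ by $e_gu_gf_g$ in $\pi$, and all
$u_g'$ by $e_gu_g'f_g$ in $\pi'$, without changing the two values.

\emph{Reducing to count vectors.} For a cyclic set $H$, let $Z(H)$ be the group of
circulations modulo $\omega$ supported on $H$, i.e., of vectors with equal inflow
and outflow at each vertex. As the components are strongly connected, it is
generated by the cycles of~$H$. Let $A=\bigoplus_gZ(C_g)$. Take paths $v_g$ in $C_g$
with the same endpoints as~$u_g$. Subtracting the count vector of $u_g$ from that
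of $v_g$ gives an element of $A$, and all elements arise in this way. By
Lemma~\ref{lem:count}, the value of $e_0v_0f_0\,a_1\cdots a_m\,e_mv_mf_m$ is a
function $F$ of this element. The value of $\pi$ is $F(0)$, and that of $\pi'$ is
$F(\delta)$, where $\delta=(\delta_g)_g$ is obtained from the~$u'_g$.

Let $A_0\subseteq A$ be the subgroup generated by the differences between two
copies of the same cycle, in $Z(C_g)$ and in $Z(C_{g'})$. Then $F$ is constant on
the cosets of~$A_0$. Indeed, by inserting $\omega$-th powers we can assume that
$v_g$ contains a loop around the cycle and that $v_{g'}$ visits its first vertex.
Lemmas~\ref{lem:move} and~\ref{lem:divide} then let us move the loop from one gap to
the other. It remains to show that $\delta\in A_0$.

\emph{Telescoping.} For each $j$, placing each component of $H_j$ in some $C_g$ that
contains it defines a morphism $\lambda_j\colon Z(H_j)\to A/A_0$. The image of a
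cycle depends neither on these choices nor on~$j$. As $H_j$ and $H_{j+1}$ are
comparable, $\lambda_j$ and $\lambda_{j+1}$ therefore agree wherever both are
defined.

Let $\theta_g=\delta_0+\dots+\delta_{g-1}$, seen as a circulation on~$\Gamma$. It is the
difference between the count vectors of the two prefixes before gap~$g$. We have
$\theta_0=0$, and $\theta_{m+1}=0$ by the first item of the sketch. Suppose that
stretch $j$ meets gap~$g$. Then $\theta_g\in Z(H_j)$ by the last item of the sketch,
and $\delta_g\in Z(H_j)$, so also $\theta_{g+1}\in Z(H_j)$.

The stretches meeting gap $g$ are consecutive, so $\lambda_j(\theta_g)$ and
$\lambda_j(\theta_{g+1})$ are the same for all of them. Write
$\Lambda_g=\lambda_j(\theta_g)$, and $\Lambda_{m+1}=0$. For $g<m$, the stretch
containing $a_{g+1}$ meets both gaps $g$ and $g+1$. So for all $g$ we have
$\lambda_j(\theta_{g+1})=\Lambda_{g+1}$. The class of $\delta_g\in Z(C_g)$ in $A/A_0$ is
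thus $\lambda_j(\delta_g)=\Lambda_{g+1}-\Lambda_g$. Summing over $g$, the class of
$\delta$ is $\Lambda_{m+1}-\Lambda_0=0$.
\end{proof}

\section{Dynamic Membership for Languages}\label{sec:lang}

We now prove Theorem~\ref{thm:main}.

\subparagraph*{Upper bounds.}
If $L\in\QLW$, then Theorem~\ref{thm:known}(a) and Theorem~\ref{thm:upper} give an
amortized reduction to priority queues. The bounds of the first item follow from
those for priority queues. The other upper bounds are Theorem~\ref{thm:known}(c).

\subparagraph*{Lower bounds.}
If $L\notin\QSG$, then prefix sums modulo some $d\ge2$ reduce to dynamic membership
for $L$, by parts (b)--(d) of Theorem~\ref{thm:known}. If $L\notin\QLW$, then by part
(b) the dynamic word problem for some monoid outside $\W$ reduces to it. If this
monoid is in $\SG$, we conclude by Theorems~\ref{thm:red} and~\ref{thm:re}. Otherwise,
part (d) gives an even larger bound.

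\subparagraph*{Strictness of the inclusions.}
The languages $L_1$ and $L_2$ of the introduction have a neutral letter, so their
stable semigroups are their syntactic monoids. That of $L_1$ is $\{1,a,b,ba,0\}$,
with $a,b$ idempotent and $ab=0$. It satisfies~\eqref{eq:w}, and it is not in $\ZG$
because $ab\ne ba$. That of $L_2$ is aperiodic, hence in $\SG$. It
violates~\eqref{eq:w} for $x=b$ and $y=z=a$, because $babab\in L_2$ and
$baab\notin L_2$.

\section{Remaining Gaps and Future Work}\label{sec:open}

\subparagraph*{The middle regime.}
The statement that one would most want is that every language of
$\QSG\setminus\QLW$ has complexity $\Theta(\log\log n)$. We have not proved this. In
the amortized cell probe model, it is equivalent to an $\Omega(\log\log n)$ bound for
range emptiness. One direction is Theorem~\ref{thm:red}, and the other holds because
$L_2$ reduces to range emptiness and priority queues.

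Our proof loses a square root because one cell may serve $T$ consecutive depths.
It also charges updates only for the cells that they write. A natural next step is
to charge them for locating their keys in the set. Since updates can be postponed
and processed together, this seems to call for a lower bound on batches of
predecessor searches.

\subparagraph*{Constant time on the RAM.}
Unconditionally, the languages with constant complexity on the RAM now form a class
between $\QLZG$ and $\QLW$. Each language of $\QLW\setminus\QLZG$ is at least as hard
as prefix-$U_1$ by~\cite{AJP}, and at most as hard as a priority queue, up to
amortization, by Theorem~\ref{thm:upper}. So the worst-case class is $\QLZG$ if the
conjecture of~\cite{AJP} holds, while the amortized class is $\QLW$ if integers can
be sorted in linear time. We do not know if either hypothesis is true. We also
leave open whether the reduction of Theorem~\ref{thm:upper} can be made worst-case.

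\end{document}
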